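\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\veff}{v_{\mathrm{eff}}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{\textbf{\Large Velocity Arrows in a One-Dimensional Gas\\ with Interaction of Any Strength}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang and Chen obtained the one-dimensional van der Waals equation by following the velocity arrows that particles exchange in collisions. Their argument is of first order in $U/k_BT$, postulates the statistics of the arrows, and excludes soft cores. We remove these restrictions for the motion in the bulk. Consider Newtonian particles in thermal equilibrium at small density $\rho$, with any stable finite-range pair potential that has a hard or soft core. We prove, uniformly in the size of the system, that an arrow survives of order $1/\rho$ collisions and travels during this time with an effective velocity fixed by the two-body scattering shift. Over $n\ll\rho^{-2/3}$ collisions its fluctuations are Brownian if the shift has finite variance. For a square shoulder they are larger, of size $\sqrt{n\log n}$. To our knowledge such laws had been proved only for integrable systems. The arrows and the bound pairs together give the pressure with the exact second virial coefficient.
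\end{abstract}

\section{Introduction}

A gas can be described by its equilibrium averages or by the motion of its constituents. In one dimension the first description is simple. At density $\rho$ and temperature $T$, particles with pair potential $U$ exert the force
\begin{equation}
F=\rho k_BT\left(1+\rho B_2+O(\rho^2)\right),\qquad B_2=\int_0^\infty\left(1-e^{-U(r)/k_BT}\right)dr .\label{virial}
\end{equation}
This formula does not tell us how fast anything moves through the gas.

Wang and Chen \cite{WC} took up that question. Two identical particles on a line exchange their velocities when they collide, so one can follow a velocity arrow in place of a particle. They computed the flight time of an arrow for a hard core with a weak tail, found that attraction speeds up every arrow, and recovered Eq.~\eqref{virial} to first order in $U/k_BT$. They assumed that the arrows are uniformly spread and Maxwellian, and that only pairs collide. They also noted that their method cannot treat a soft core.

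In integrable systems the arrows are exact quasiparticles, and much more is known. Their effective velocity was proposed for dilute solitons by Zakharov \cite{Z} and is central to generalized hydrodynamics \cite{DYC}, which also predicts their diffusion \cite{GHKV,Ch}. There are proofs for hard rods \cite{BDS,FFGS,FO}, for the box-ball system \cite{OSS}, and for the Toda lattice, by Aggarwal \cite{A} and by Aggarwal and Nicoletti \cite{AN}. These results reach arbitrarily long times at fixed density, but they rest on infinitely many conservation laws. For a general potential, triple collisions destroy the arrows. This has been studied by kinetic theory and simulation \cite{El,Bi}. We know of no proof that an effective velocity still describes the Hamiltonian motion.

Here we give such a proof. Let $\Delta(g)$ be the forward shift of the faster arrow in a collision with relative velocity $g$, and let $M$ be the Maxwellian. We show that an arrow of velocity $v$ travels with velocity
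\begin{equation}
\veff(v)=v+\rho\,a(v),\qquad a(v)=\int g\,\Delta(g)\,M(v-g)\,dg ,\label{veff}
\end{equation}
and we find its fluctuations. The expression itself has Zakharov's form, and the same integral occurs as an intermediate step in \cite{WC}, where it is argued and used only at first order. What is new is that Eq.~\eqref{veff} and the fluctuation laws are derived from Newton's equations. The derivation needs neither integrability nor weak coupling, and it covers a number of collisions that grows as a power of $1/\rho$.

Section 2 sets up the gas. Section 3 proves the results for a general potential. Section 4 works out the consequences for attraction, repulsion and soft cores, and Section 5 concludes. Four calculations are placed in appendices.

\section{Mechanical picture of the dilute gas}

We set the mass and $k_BT$ equal to one, so that $M(v)=(2\pi)^{-1/2}e^{-v^2/2}$. The unit of length is slightly larger than the range: $U(r)=0$ for $r\ge r_0$, with $r_0<1$. We assume the following.
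\begin{itemize}
\item $U=+\infty$ for $r<d$, and $U$ is piecewise $C^2$ with finitely many jumps for $r>d$. Either $d>0$ and $U$ is $C^2$ up to $d$ (a hard core), or $d\ge0$ and $U\to+\infty$ as $r\downarrow d$ (a soft core).
\item $U$ is stable: the potential energy of any $N$ particles is at least $-BN$ for some constant $B$.
\end{itemize}
Stability holds for every hard core, for $U\ge0$, and for the truncated Lennard-Jones potential \cite[Sec.~3.2]{R}. No smallness of $U$ is assumed.

The particles move on a ring of length $L$. They obey Newton's equations, with elastic reflection at a hard core and energy-conserving reflection or refraction at a jump. As for billiards, the flow exists for almost every initial state and preserves the Liouville measure \cite{MPPP,CFS}. The initial state has the invariant Gibbs law
\begin{equation}
\mu(d\omega)\propto\frac{z^N}{N!}\,e^{-\sum_{i<j}U(|x_i-x_j|)}\prod_{i=1}^NM(v_i)\,dx_i\,dv_i ,\qquad N\ge0 .
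\end{equation}
The activity $z$ is small, and the density is $\rho=z+O(z^2)$ (Appendix C). The length is any $L\ge\rho^{-4}$. We fix a speed $v_*$ and write $\br w=1+|w|$. The constants $C$ and the upper limit on $z$ depend only on $U$ and $v_*$.

A \emph{cluster} is a maximal chain of particles whose consecutive gaps are less than $1$. Different clusters exert no force on each other. They merge or split when a gap passes through $1$, and we call this event a \emph{contact}. We use three standard facts.

(F1) The $k$-point correlation functions of the positions satisfy $\rho_k\le(Cz)^k$. This is Ruelle's bound for stable potentials at small activity \cite[Sec.~4.2]{R}. Its proof is unchanged on a ring, where stability follows by unrolling many copies of a configuration onto the line. The velocities are independent and Maxwellian.

(F2) For a group $\gamma$ of $k$ particles with potential energy $U(\gamma)$, put $W(\gamma)=z^ke^{-U(\gamma)}\prod M(v_i)$. If no particle of $\omega$ is closer than $1$ to $\gamma$, the density for finding $\gamma$ with remainder $\omega$ is $W(\gamma)\,d\gamma\,\mu(d\omega)$. The same holds for several groups at mutual distance at least $1$. This is immediate from the form of $\mu$.

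(F3) The mean number of contacts per unit time is the integral, over the surface where a gap equals $1$, of the Gibbs density times the relative speed of the two particles bounding the gap. The contacts may be weighted by any nonnegative function of the state. This is Liouville's flux formula. Its use to control rare events goes back to Sinai \cite{S}.

The plan is to follow one arrow, the \emph{main arrow}, and to keep a running forecast of the shifts it has yet to receive. Every change in the forecast can be estimated at a single instant, where (F1)--(F3) apply. We therefore never need to solve for the motion of the other particles.

\section{Motion of an arrow for a general potential}

\subsection{Mechanics of a binary collision}

Two particles approach from distance $1$ with relative velocity $g$. Their separation obeys $\dot r^2+4U(r)=g^2$ and turns at $r_*=\sup\{r:4U(r)\ge g^2\}$. They return to distance $1$, with their velocities exchanged, after the time
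\begin{equation}
\tau(g)=2\int_{r_*}^1\frac{dr}{\sqrt{g^2-4U(r)}} .
\end{equation}
Let an arrow of velocity $w$ meet one of velocity $w-g$. It enters on one particle and leaves on the other. Its displacement is $(w-g/2)\tau+\sgn g=w\tau+h(g)$, where
\begin{equation}
h(g)=\sgn(g)\,\Delta(g),\qquad \Delta(g)=1-\tfrac12|g|\tau(g) .\label{shift}
\end{equation}
For hard rods $\Delta=d$. In general $\Delta$ can be unbounded, because a pair may linger on top of a barrier. Define
\begin{equation}
m_v(dg)=|g|M(v-g)\,dg,\qquad \sigma^2(v)=\int\Delta^2\,dm_v\le\infty ,
\end{equation}
so that $a(v)=\int h\,dm_v$. Appendix A shows that for all $w$ and each fixed $q\ge0$,
\begin{equation}
\int\left(1+|g|\tau+|\Delta|\right)\br g^qM(w-g)\,dg\le C_q\br w^{q+1},\label{mom}
\end{equation}
and that for $|v|\le v_*$ and $x\ge4$,
\begin{equation}
\int_{|\Delta|>x}|\Delta|\,dm_v\le\frac Cx,\qquad\int_{|\Delta|\le x}\Delta^2\,dm_v\le C\log x .\label{tail}
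\end{equation}

We now attach arrows to a configuration. A single particle carries one arrow, with its own position and velocity. A cluster of two is \emph{unbound} if its isolated orbit reaches distance $1$, and it then carries two arrows, with the asymptotic velocities of that orbit. Let $\alpha\in(0,\tau)$ be the time since the isolated orbit entered distance $1$, and let $X$ be the center of mass. The arrow whose velocity exceeds its partner's by $g$ is placed at
\begin{equation}
Y=X-\sgn(g)\left(\tfrac12-\alpha/\tau\right).
\end{equation}
Bound pairs and clusters of three or more carry no arrows.

With this definition an arrow keeps its velocity label $w$ and moves continuously through binary collisions:
\begin{equation}
\dot Y=w+e,\qquad e=0\ \text{ for a single particle},\qquad e=h(g)/\tau(g)\ \text{ in a pair}.\label{excess}
\end{equation}
It \emph{dies} when its cluster merges into one of three or more particles. Arrows are \emph{born} when such a cluster splits. An arrow is always at distance less than $1/2$ from the interval spanned by its cluster. Hence arrows of different clusters never coincide.

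Let $\xi$ denote the internal state of an arrow: either $\xi=\circ$ for a single particle, or $\xi=(g,\alpha)$. In a pair, Liouville's theorem gives $dr\,d\dot r=|g|\,d|g|\,d\alpha$, and the energy equals the asymptotic kinetic energy. The weight of a cluster with a marked arrow is therefore
\begin{equation}
W(\gamma)\,d\gamma=zM(w)\,dY\,dw\,\kappa_w(d\xi),\qquad\kappa_w=\delta_\circ+zM(w-g)|g|\,dg\,d\alpha .\label{kappa}
\end{equation}
By Eq.~\eqref{mom},
\begin{equation}
\int_{\xi\ne\circ}\br g\,d\kappa_w+\int|e|\,d\kappa_w\le Cz\br w^2 .\label{kbound}
\end{equation}

\subsection{Lifetime of the main arrow}

Take a typical arrow of velocity $v$, with $|v|\le v_*$, and put it at the origin. By (F2), its internal state and the remaining particles $\omega$ have the law
\begin{equation}
\PP_v(d\xi,d\omega)=Z_v^{-1}\,\kappa_v(d\xi)\,\mu(d\omega)\,\mathbf 1\{\omega\text{ is at distance}\ge1\text{ from the main cluster}\}.\label{palm}
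\end{equation}
The indicator excludes an interval of length at most $3$, so its $\mu$-probability $p(\xi)$ is at least $1-3\rho$. Thus $Z_v=1+O(z)$. For small $z$ we have $\PP_v\le2\,\kappa_v\otimes\mu$, and $\kappa_v$ has mass at most $2$. The law of $\omega$ is within $Cz$ of $\mu$ in total variation.

Let $\zeta$ be the time of death of the main arrow, and let $Y(t)$ be its position, lifted to the line. Consider $\mu$ times the counting measure on arrows. On the arrows that survive until time $s$, the flow is injective, preserves this measure, and leaves $v$ unchanged. So for every function $\Psi\ge0$ of the state seen from the arrow,
\begin{equation}
\E_v\left[\Psi(\text{state at time }s);\,\zeta>s\right]\le\E_v\Psi .\label{stat}
\end{equation}
For the same reason, the mean number of contacts up to time $\zeta$ is bounded by the flux formula (F3) with $\PP_v$ in place of $\mu$. These statements are first obtained after integration over an arbitrary set of velocities. They and their consequences thus hold for almost every $v$, and limits below are taken along arbitrary sequences.

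Appendix B shows that the births and deaths of arrows with position in $dY$ and velocity in $dw$ occur at a rate of at most
\begin{equation}
Cz^3\br w^2M(w)\,dY\,dw .\label{rate}
\end{equation}
The same bound holds under $\PP_v$ for the events that do not involve the main cluster. Arrows of velocity $v$ have density $zM(v)Z_v$, so the main arrow dies at a rate of at most $Cz^2$.

Let $A_t$ be the event that the main arrow is alive at time $t$ and sits on a single particle at times $0$ and $t$. By Eqs.~\eqref{kbound} and \eqref{stat},
\begin{equation}
\PP_v(A_t^c)\le C(z^2t+z).\label{life}
\end{equation}
Let $S(t)$ be the sum of $h(g)$ over the collisions of the main arrow that begin in $(0,t]$. By Eq.~\eqref{excess},
\begin{equation}
Y(t)=vt+S(t)\quad\text{on }A_t .\label{YS}
\end{equation}

\subsection{Counting the collisions}

In free flight, an arrow at relative position $y$ with velocity $w$ would meet the main arrow after the time $\theta=y/g$, where $g=v-w$. Put $\chi(x)=\min(1,\max(x,0))$ and
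\begin{equation}
f_t(y,w)=h(g)\,\mathbf 1\{|g|\le1/z\}\,\mathbf 1\{\theta>0\}\,\chi(t-\theta),\qquad G_t=\sum_{(y,w)\in\omega}f_t(y,w).
\end{equation}
The sum runs over the actual particles outside the main cluster at time zero. Thus $G_t$ is the total shift that one would predict by ideal-gas counting. For $t\le z^{-2}$ the function $f_t$ vanishes when $|y|>L/4$, so the ring causes no ambiguity. By Eq.~\eqref{mom},
\begin{equation}
\iint|f_t(y,w)|\,\br w^2M(w)\,dy\,dw\le Ct .\label{fnorm}
\end{equation}

\begin{proposition}\label{count}
If $1\le zt\le1/z$, then $\E_v\left[\,|S(t)-G_t|;\,\zeta>t\right]\le Cz\,(zt)^2$.
\end{proposition}

\begin{proof}
Define the running forecast
\begin{equation}
H(s)=\sum_jf_{t-s}\left(Y_j(s)-Y(s),\,w_j\right),
\end{equation}
where $j$ runs over the arrows present at time $s$ outside the main cluster. Since $S(0)=H(t)=0$, the difference $S(t)-H(0)$ is the increment of $S+H$ over $[0,t]$. We bound the mean total variation of $S+H$ on the event $\zeta>t$.

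Binary collisions among the other arrows cause no jump, because $Y_j$ is continuous and $w_j$ is constant. The sign of $\theta_j$ cannot change while $j$ is outside the main cluster. When a collision of the main arrow ends, its partner rejoins the sum with $\theta_j<0$ and contributes zero. Three sources of change remain.

\emph{(i) Drift of the forecast meeting times.} Let $e_0$ be the excess velocity of the main arrow. Eq.~\eqref{excess} gives
\[
\frac d{ds}(t-s-\theta_j)=\frac{e_0-e_j}{g_j}.
\]
This affects $H$ only when $0<t-s-\theta_j<1$, which confines $Y_j-Y$ to an interval of length $|g_j|$. That length cancels the factor $1/|g_j|$. By (F2) and Eqs.~\eqref{stat}, \eqref{kbound} and \eqref{mom}, the mean variation per unit time is at most
\[
2\int\kappa_v(d\xi_0)\int zM(w)\,dw\int\kappa_w(d\xi)\,|h(v-w)|\left(|e_0|+|e|\right)\le Cz^2 .
\]
The contribution is at most $Cz^2t$.

\emph{(ii) Births and deaths of other arrows.} On $\zeta>t$ these do not involve the main cluster. Each arrow born or lost changes $H$ by at most $|f_t|$, evaluated at its relative position and velocity. By Eqs.~\eqref{rate} and \eqref{fnorm}, the contribution is at most $Cz^3t^2$.

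\emph{(iii) The start of a collision of the main arrow.} At such a time $s$, the sum $S$ gains $h(g)$, and $H$ loses the term of the partner, for which $\theta=1/|g|$. The two changes cancel unless $|g|>1/z$ or $s>t-1-1/|g|$. Their difference never exceeds $|h(g)|$. By (F2) and (F3), these collisions occur at a rate of at most $2z\,m_v(dg)$. By Eq.~\eqref{mom}, the contribution is at most
\[
2z\int|h|\left(t\,\mathbf 1\{|g|>1/z\}+1+\frac1{|g|}\right)dm_v\le C(z^2t+z).
\]

It remains to compare $H(0)$ with $G_t$. Single particles contribute equally to both. The arrows in pairs, which occur only in $H(0)$, have density at most $Cz^2\br w^2M(w)$ by Eq.~\eqref{kbound}. The particles with a neighbor within distance $1$, which occur only in $G_t$, have density at most $Cz^2M(w)$ by (F1). Eq.~\eqref{fnorm} gives $\E_v|H(0)-G_t|\le Cz^2t$. Since $zt\ge1$, each of these errors is at most $Cz(zt)^2$.
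\end{proof}

The dynamics has now been eliminated, and the law of $G_t$ is a static question. Suppose that adding a particle $(y,w)$ changes a function $\Phi(\omega)$ by at most $c(y,w)$. Appendix C shows that
\begin{equation}
\left|\E_\mu\Phi-\E_{\mathrm{ideal}}\Phi\right|\le Cz^2\iint c(y,w)M(w)\,dy\,dw ,\label{stein}
\end{equation}
where the ideal gas is the Poisson process of intensity $zM(w)\,dy\,dw$.

In the variables $(\theta,g)$ this intensity is $z\,d\theta\,m_v(dg)$. For a Poisson process with that intensity on $(0,\infty)\times\mathbb R$, define
\begin{equation}
\Pi(t)=\sum_{0<\theta\le t}h(g).
\end{equation}
This is a compound Poisson process with mean $zt\,a(v)$. In the ideal gas, $G_t$ differs from $\Pi(t)$ only through the cutoff on $g$ and the ramp $\chi$. Hence
\begin{equation}
\E_{\mathrm{ideal}}|G_t-\Pi(t)|\le C(z^2t+z).\label{GPi}
\end{equation}

\subsection{Effective velocity}

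We measure time by $n=\rho t$, which is the order of the number of collisions.

\begin{theorem}\label{T1}
Let $z$ be small and $L\ge\rho^{-4}$. For almost every $|v|\le v_*$ and every $t$ with $n=\rho t\ge2$,
\begin{align}
\PP_v(A_t^c)&\le C\rho n,\label{T1a}\\
\E_v\left[\,|Y(t)-\veff(v)\,t|;\,A_t\right]&\le C\left(\sqrt{n\log n}+n\left(\rho\log(1/\rho)\right)^{1/3}\right).\label{T1b}
\end{align}
If $\sigma(v)<\infty$, both logarithms can be omitted, with $C$ replaced by $C(1+\sigma(v))$.
\end{theorem}

\begin{proof}
Eq.~\eqref{T1a} is Eq.~\eqref{life}. For Eq.~\eqref{T1b}, consider first a time $s$ with $k=zs\in[1,1/z]$. Split the jumps of $\Pi$ at size $4\sqrt k$. Using the variance for the small jumps and the first moment for the large ones, Eq.~\eqref{tail} gives
\[
\E|\Pi(s)-ka|\le C\sqrt{k\log2k}.
\]
Apply Eq.~\eqref{stein} to $\Phi=|G_s-ka|$, with $c=|f_s|$. Together with Proposition \ref{count}, Eq.~\eqref{GPi} and $\PP_v\le2\kappa_v\otimes\mu$, this yields
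\begin{equation}
\E_v\left[\,|S(s)-ka|;\,\zeta>s\right]\le C\left(zk^2+\sqrt{k\log2k}\right).\label{block}
\end{equation}

Put $k_0=z^{-2/3}(\log(1/z))^{1/3}$. If $zt\le k_0$, use Eq.~\eqref{block} with $s=t$. Otherwise cut $[0,t]$ into equal blocks with $k\in[k_0/2,k_0]$. The sum $S$ is additive over the blocks, and on $\zeta>t$ the arrow survives each of them. By Eq.~\eqref{stat}, every block obeys Eq.~\eqref{block}. The total is at most
\[
Czt\left(zk_0+\sqrt{k_0^{-1}\log k_0}\right)\le Czt\,(z\log(1/z))^{1/3}.
\]
Now use Eq.~\eqref{YS}. Replacing $z$ by $\rho$ in the drift costs at most $C\rho n$.

If $\sigma<\infty$, use $\E|\Pi(s)-ka|\le\sigma\sqrt k$ and $k_0=z^{-2/3}$ instead.
\end{proof}

The displacement caused by the interaction is $a(v)\,n$. The theorem identifies it, with an error $o(n)$ and with probability tending to one, in the whole range $1\ll n\ll1/\rho$. For $n=c/\rho$ the same conclusion holds with probability at least $1-Cc-o(1)$.

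\subsection{Fluctuations}

\begin{theorem}\label{T2}
Let $\rho\to0$ and $n=\rho t\to\infty$, with $\rho\,n^{3/2}\to0$ and $L\ge\rho^{-4}$. Put
\[
y(s)=Y(st)-\veff(v)\,st,\qquad0<s\le1,
\]
with an arbitrary value after the death of the arrow. For almost every $v$, the following limits hold in finite-dimensional distributions.

(a) If $\sigma(v)<\infty$, then $y/\sqrt n$ tends to a Brownian motion with variance $\sigma^2(v)$ per unit time.

(b) Let $U$ be a hard core with a square shoulder, $U=b>0$ for $d<r<d+\ell$ and $U=0$ beyond. Then $y/\sqrt{n\log n}$ tends to a Brownian motion with variance
\begin{equation}
\sigma_{\log}^2(v)=2b\ell^2\left[M(v-2\sqrt b)+M(v+2\sqrt b)\right]
\end{equation}
per unit time.
\end{theorem}

\begin{proof}
Let $c_n\ge\sqrt n$ be the normalization. Fix finitely many times $s_i$, and take the mean of a bounded Lipschitz function of the values $y(s_i)/c_n$. We make four replacements.
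\begin{itemize}
\item Replacing $Y(s_it)-vs_it$ by $G_{s_it}$ costs $O(\rho n+\rho n^2/c_n)$, by Eqs.~\eqref{life} and \eqref{YS} and Proposition \ref{count}.
\item Replacing the law of $\omega$ by $\mu$ costs $O(\rho)$.
\item Replacing $\mu$ by the ideal gas costs $O(\rho n/c_n)$, by Eqs.~\eqref{stein} and \eqref{fnorm}.
\item Replacing $G$ by $\Pi$, and $\rho$ by $z$ in the drift, costs $O(\rho n/c_n)$, by Eq.~\eqref{GPi}.
\end{itemize}
All the errors are $O(\rho n^{3/2})$. It suffices to treat the centered process $\Pi$, which has stationary independent increments. Part (a) is then the ordinary central limit theorem.

In part (b), put $g_c=2\sqrt b$. For $|g|<g_c$ we have $\Delta=d+\ell$. For $|g|>g_c$, put $q=\sqrt{g^2-g_c^2}$. Then $\Delta=d+\ell-\ell|g|/q=-\ell g_c/q+O(1)$ and $|g|\,d|g|=q\,dq$. As $x\to\infty$,
\[
\int_{|\Delta|\le x}\Delta^2\,dm_v=\ell^2g_c^2\left[M(v-g_c)+M(v+g_c)\right]\log x+O(1).
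\]
Split the jumps at $x=\sqrt n$. By Eq.~\eqref{tail}, the large jumps contribute $O(\sqrt n)=o(c_n)$ in mean absolute value. The small jumps are uniformly $o(c_n)$, and their sum up to time $st$ has variance asymptotic to $s\,\sigma_{\log}^2\,n\log n$. Lindeberg's theorem finishes the proof.
\end{proof}

The extra logarithm comes from pairs that barely climb the shoulder and then creep across it. The probabilistic mechanism is familiar from the infinite-horizon Lorentz gas \cite{Bl}. Eq.~\eqref{T1b} shows that no potential in our class gives fluctuations of larger order in this range of times.

\subsection{Equation of state}

At the start and end of a collision the arrows sit on the particles. A completed collision therefore transports momentum exactly as if each arrow carried its own momentum along with it. A bound pair has mass $2$ and mean square velocity $1/2$, so it carries a mean momentum current of $1$ per unit density. Let $\nu(v)$ be the density of arrows and $\nu_b$ the density of bound pairs. The force transmitted by these two kinds of carriers is
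\begin{equation}
F_{\mathrm{mech}}=\int v\,\nu(v)\,\E_v[\dot Y]\,dv+\nu_b .
\end{equation}
Here $\nu(v)=zM(v)Z_v$, and Eq.~\eqref{palm} is used for all real $v$.

By (F1), $p(\circ)=1-2z+O(z^2)$, while $p(\xi)=1+O(z)$ for pairs. With $|g|\tau=2-2\Delta$, Eq.~\eqref{kappa} gives
\begin{align}
\nu(v)&=zM(v)\left[1-2z\int\Delta(g)M(v-g)\,dg+O(z^2\br v)\right],\label{nu}\\
\nu(v)\,\E_v[\dot Y]&=v\,\nu(v)+z^2M(v)\left[a(v)+O(z\br v^2)\right].\label{current}
\end{align}
Similarly $\nu_b=z^2Q+O(z^3)$, where
\begin{equation}
Q=\frac1{\sqrt{4\pi}}\iint_{\text{bound}}e^{-\dot r^2/4-U(r)}\,dr\,d\dot r .
\end{equation}
The particles in larger clusters have density $O(z^3)$, by (F1).

For two Maxwellian velocities, $V=(v+w)/2$ and $g=v-w$ are independent, and $V$ has variance $1/2$. Let $\bar\Delta$ be the mean of $\Delta(g)$. In Eq.~\eqref{current}, multiplied by $v$, the terms of order $z^2$ combine into the mean of $-v(v+w)\Delta(g)$, which is $-\bar\Delta$. Hence
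\begin{equation}
F_{\mathrm{mech}}=z-z^2(\bar\Delta-Q)+O(z^3),\qquad\rho=z-2z^2(\bar\Delta-Q)+O(z^3).
\end{equation}
Finally, the total weight of pairs is $\int_0^1e^{-U}dr$. Its bound part is $Q$. Its unbound part is the mean of $|g|\tau/2$, namely $1-\bar\Delta$. Therefore $\bar\Delta-Q=B_2$, and we have shown
\begin{equation}
F_{\mathrm{mech}}=\rho+\rho^2\int_0^\infty\left(1-e^{-U(r)}\right)dr+O(\rho^3).\label{eos}
\end{equation}
This agrees with Eq.~\eqref{virial} to all orders in $U/k_BT$. The identity $B_2=\bar\Delta-Q$ is not new; it is the classical form of the Beth--Uhlenbeck formula \cite{BU}. Here it shows that the arrows of Theorem \ref{T1} and the bound pairs account for the whole pressure at this order.

\section{Attraction, repulsion and soft cores}

\subsection{Attractive tails}

Take a hard core with a tail $U\le0$. Then
\begin{equation}
\Delta(g)=d+\int_d^{r_0}\left(1-\frac{|g|}{\sqrt{g^2+4|U(r)|}}\right)dr .\label{attr}
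\end{equation}
The shift lies between $d$ and $r_0$, so Theorem \ref{T2}(a) applies. We can write
\[
a(v)=\int_0^\infty g\,\Delta(g)\left[M(v-g)-M(v+g)\right]dg,
\]
and the bracket is positive for $v>0$. It follows that
\begin{equation}
d\,v\le a(v)\le r_0\,v\qquad(v>0),
\end{equation}
and that $a(v)$ grows whenever the tail is deepened. The conclusion of \cite{WC}, that attraction speeds up every arrow, thus holds at any strength.

For a weak tail, Appendix D gives
\begin{equation}
a(v)=d\,v+2\sqrt2\,D\!\left(\frac v{\sqrt2}\right)\int|U|\,dr-\frac{32}3\,vM(v)\int|U|^{3/2}dr+O\!\left(\int U^2dr\right).\label{weak}
\end{equation}
The integrals run over the tail, and $D(x)=e^{-x^2}\int_0^xe^{y^2}dy$ is Dawson's function. The first two terms are the result of \cite{WC}. The third shows that the expansion is not in integer powers of $U/k_BT$. For a slow arrow and a square well of depth $\epsilon$, its size relative to the second term is about $2.1\sqrt{\epsilon/k_BT}$.

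Bound pairs give an effect of still lower order:
\[
Q=\int e^{|U|}\operatorname{erf}\sqrt{|U|}\,dr=\frac2{\sqrt\pi}\int|U|^{1/2}dr+O\!\left(\int|U|^{3/2}dr\right).
\]
To leading order, a fraction $2\rho Q$ of the particles is bound and carries no arrow. For a weak tail this exceeds any first-order correction. It is invisible in the force only because $\bar\Delta$ contains the same square-root term. Eq.~\eqref{nu} also replaces the assumption that the arrows are Maxwellian by their actual distribution.

\subsection{Repulsive tails and soft cores}

Let $U\ge0$ be nonincreasing. Differentiating Eq.~\eqref{veff} gives $a'(0)=\int g^2\Delta(g)M(g)\,dg$. Insert Eq.~\eqref{shift}, exchange the integrals, and substitute $q^2=g^2-4U(r)$. The result is
\begin{equation}
a'(0)=\int_0^\infty\left[1-(1+4U(r))\,e^{-2U(r)}\right]dr ,
\end{equation}
where the integrand is $1$ inside a hard core. For a square shoulder,
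\[
a'(0)=d+\ell\left[1-(1+4b)e^{-2b}\right].
\]
The bracket changes sign at the positive root of $e^{2b}=1+4b$, which is $b\approx0.63$. A shoulder below this height retards slow arrows, compared with bare hard rods, as first-order theory predicts. A higher shoulder accelerates them. Repulsion acts as reversed attraction only while it is weak.

Soft cores need no separate treatment in Theorem \ref{T1} or Eq.~\eqref{eos}. To apply Theorem \ref{T2}(a), suppose that $U$ is convex and decreasing up to a zero $r_1$, and that $U\le0$ beyond it. The truncated Lennard-Jones potential is of this kind. For $r_*<r<r_1$, convexity gives $4U(r)\le g^2(r_1-r)/(r_1-r_*)$. Therefore
\[
\tfrac12|g|\tau\le2(r_1-r_*)+(1-r_1)\le2 .
\]
So $|\Delta|\le1$, and the arrows of this gas have Brownian fluctuations.

\section{Conclusion}

\subsection{Summary}

For a dilute gas in equilibrium, with a stable finite-range potential of any strength, we have obtained the following.

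(1) An arrow survives $n$ collision times with probability at least $1-C\rho n$.

(2) During this time it travels with the velocity in Eq.~\eqref{veff}, with the explicit error in Eq.~\eqref{T1b}.

(3) For $1\ll n\ll\rho^{-2/3}$ its fluctuations are Brownian, of size $\sqrt n$ when $\sigma(v)<\infty$ and of size $\sqrt{n\log n}$ for a square shoulder.

(4) Arrows and bound pairs carry the exact pressure through order $\rho^2$.

(5) Attraction speeds up all arrows at any strength, and the first correction to the weak-coupling formula is of order $|U|^{3/2}$. The effect of a repulsive shoulder on slow arrows changes sign with its height.

\subsection{Meaning and limits}

The argument does not require the surroundings of the main arrow to be free of triple collisions. Our bound on their number among its future partners is $\rho n^2$, which is large once $n\gg\rho^{-1/2}$. The forecast absorbs these events one by one. This is what replaces the conservation laws of an integrable gas.

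The same term sets the limit $n\ll\rho^{-2/3}$ in Theorem \ref{T2}, since we add its contributions without cancellation. We expect the Brownian law to persist for all $n\ll1/\rho$, but we have not proved this. We also give no upper bound on the lifetime, and we do not treat tails of infinite range. The force was computed in the bulk, so the velocity-resolved calculation at the wall in \cite{WC} remains a first-order result.

\bigskip
\noindent\textbf{Appendix A: Size of the shift}\medskip

Put $K(g,u)=|g|/\sqrt{g^2-4u}$ when $g^2>4u$, and $K=0$ otherwise. Then
\[
\tfrac12|g|\tau\le\int_0^1K(g,U(r))\,dr,\qquad|\Delta|\le\max\left(1,\tfrac12|g|\tau\right).
\]
For every $u$ and $R>0$ we have $\int_0^RK(g,u)\,dg\le R$. Indeed $K\le1$ for $u\le0$, and the integral equals $\sqrt{(R^2-4u)_+}$ for $u>0$. In particular, $\tau$ is finite for almost every $g$. The integral of $1+|g|\tau+|\Delta|$ over $j\le|g|<j+1$ is at most $C(j+1)$. Multiplying by the maximum of $\br g^qM(w-g)$ on this set and summing over $j$ proves Eq.~\eqref{mom}.

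Now let $y\ge2$. The inequality $K>y$ requires $u>0$ and $g_c<|g|<g_cy/\sqrt{y^2-1}$, where $g_c=2\sqrt u$. The integral of $K$ over this set is $2g_c/\sqrt{y^2-1}$. For $|v|\le v_*$, the density of $m_v$ there is at most $Ce^{-g_c^2/4}$. Hence $\int(K-y)_+\,dm_v\le C/y$, uniformly in $u$.

Jensen's inequality in $r$ now gives $\int(|\Delta|-y)_+\,dm_v\le C/y$. Taking $y=x/2$ proves the first bound in Eq.~\eqref{tail}. That bound implies $m_v(|\Delta|>x)\le C/x^2$, and integration gives the second.

\bigskip
\noindent\textbf{Appendix B: Rates of birth and death}\medskip

At a birth or a death, the cluster $\gamma$ of the arrow is at distance exactly $1$ from another cluster, and the two together hold at least three particles. Births and deaths cross this surface in opposite directions, so (F3) bounds both. By (F2) and Eq.~\eqref{kappa}, the density on the surface is at most $zM(w)\,dY\,dw\,\kappa_w(d\xi)\,\mu(d\omega)$.

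Suppose $\gamma$ is a single particle. Then $\omega$ has a particle at distance $1$ from it, on either side, and a second particle within distance $1$ of the first. By (F1) this has density at most $Cz^2$. The mean relative speed is at most $C\br w$.

Suppose $\gamma$ is an unbound pair. Then $\omega$ has a particle at distance $1$ from one end of the pair, which has density at most $Cz$. Since $U$ is bounded below, energy conservation bounds the speed of the end particle by $C(\br w+\br g)$. By Eq.~\eqref{mom}, the integral of this speed over the pair part of $\kappa_w$ is at most $Cz\br w^2$.

Adding the two cases proves Eq.~\eqref{rate}. If the main cluster is also present and takes no part in the event, (F2) factors it out as well. The bound is then multiplied by at most $Z_v^{-1}\int d\kappa_v\le4$.

\bigskip
\noindent\textbf{Appendix C: Comparison with the ideal gas}\medskip

Eq.~\eqref{stein} is a weighted form of the Poisson approximation bounds in \cite{SS,DV}. We include the short proof. Write $x=(y,w)$ and $dx=M(w)\,dy\,dw$, and put
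\[
\lambda(y,\omega)=z\exp\Big(-\sum_{y'\in\omega}U(|y-y'|)\Big).
\]
The form of $\mu$ gives the Georgii--Nguyen--Zessin identity
\[
\E_\mu\sum_{x\in\omega}\Psi(x,\omega-x)=\int dx\;\E_\mu\left[\lambda(y,\omega)\,\Psi(x,\omega)\right].
\]
Let $N_y$ be the number of particles within distance $1$ of $y$. We have $\lambda=z$ when $N_y=0$. Hence, by (F1),
\[
\E_\mu|\lambda-z|\le\E_\mu[(\lambda+z)N_y]=\int_{|y'-y|<1}\rho_2(y,y')\,dy'+2z\rho\le Cz^2 .
\]
Since $\rho=\E_\mu\lambda$, this also gives $\rho=z+O(z^2)$.

Form $\omega_p$ by keeping each particle of $\omega$ with probability $p$ and adding an independent ideal gas of activity $(1-p)z$. Then $\omega_1$ has law $\mu$, and $\omega_0$ is the ideal gas. With $\nabla_x\Phi(\omega)=\Phi(\omega+x)-\Phi(\omega)$,
\begin{align*}
\frac d{dp}\E\,\Phi(\omega_p)&=\E\sum_{x\in\omega}\nabla_x\Phi\left((\omega-x)_p\right)-z\int dx\;\E\,\nabla_x\Phi(\omega_p)\\
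&=\int dx\;\E\left[(\lambda(y,\omega)-z)\,\nabla_x\Phi(\omega_p)\right].
\end{align*}
The modulus is at most $Cz^2\int c\,dx$. Integrating over $0\le p\le1$ proves Eq.~\eqref{stein}.

\bigskip
\noindent\textbf{Appendix D: Expansion for a weak attraction}\medskip

Put $J(g)=[M(v-g)-M(v+g)]/g$ and $\eta=2\sqrt{|U(r)|}$. By Eq.~\eqref{attr}, the part of the tail at $r$ contributes to $a(v)$ the amount
\[
\int_0^\infty g^2\left(1-\frac g{\sqrt{g^2+\eta^2}}\right)J(g)\,dg=\frac{\eta^2}2\int_0^\infty J\,dg+\eta^2\int_0^\infty\psi(g/\eta)\,J(g)\,dg
\]
per unit length, where $\psi(s)=s^2-s^3/\sqrt{s^2+1}-1/2$.

The first integral is the Hilbert transform of the Gaussian, $\int_0^\infty J\,dg=\sqrt2\,D(v/\sqrt2)$. The function $\psi$ is $O((1+s^2)^{-1})$ and has the primitive
\[
\tfrac13s^3-\tfrac13(s^2-2)\sqrt{s^2+1}-\tfrac12s .
\]
This primitive equals $2/3$ at zero and vanishes at infinity, so $\int_0^\infty\psi\,ds=-2/3$. Also $J(g)=2vM(v)+O(\min(g^2,1))$. The last term above is therefore $-\frac43\eta^3vM(v)+O(\eta^4)$. Integrating over $r$ gives Eq.~\eqref{weak}.

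\end{document}
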